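\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\p}{{\mathbf P}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\jj}{{\mathbf J}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\DeclareMathOperator{\Ker}{Ker}

\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\def\QED{\qed\medskip\par}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

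\title[Involutions and Binary Codes]
{Involutions and Binary Codes from Conics in $\PG(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $q$, let $\A$ record which internal points of a conic in
$\PG(2,q)$ lie on which passant lines. Madison and Wu decomposed the
null space of $\A$ in characteristic $2$ into simple
$\PSL(2,q)$-modules and deduced that its dimension is $(q-1)^2/4$.
We give a short proof of their theorem. It rests on one observation:
modulo $2$, and up to a multiple of the all-one matrix, $\A^2$ is the
matrix by which the sum of the involutions of $\PSL(2,q)$ acts on the
internal points. The null space can then be read from the ordinary
character table.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime power, and let $\mathcal{O}$ be the conic of
the projective plane $\PG(2,q)$ on which the quadratic form
\[
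Q(X_0,X_1,X_2)=X_1^2-X_0X_2
\]
vanishes. A line is {\it passant} if it misses $\mathcal{O}$, and a
point is {\it internal} if no tangent of $\mathcal{O}$ passes through
it. We write $I$ for the set of internal points and $\A$ for the
$0$-$1$ matrix of incidences between passant lines and internal points.

Droms, Mellinger and Meyer \cite{dmm} took $\A$ as the parity-check
matrix of a binary code $\mathcal{L}$. Their computations led them to
the following formula.

\begin{Conjecture}\label{conj}{\rm \cite[Conjecture 4.7]{dmm}}
The code $\mathcal{L}$ has dimension $\frac{(q-1)^2}{4}$.
\end{Conjecture}

The companion conjectures for the other types of points and lines were
settled by Sin, Wu and Xiang \cite{swx} and by Wu \cite{wu}.
Conjecture~\ref{conj} was proved by Madison and Wu \cite{mw}, who
obtained more. Let $F$ be an algebraic closure of $\Ff_2$ and let
$H=\PSL(2,q)$. Their main theorem \cite[Theorem 6.1]{mw} expresses the
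null space of $\A$ over $F$ as a direct sum of simple $FH$-modules.
Their proof first establishes $\A^3\equiv\A\pmod 2$. It then finds the
parities of the intersections of certain subsets of $H$ with the
conjugacy classes, and combines these with the $2$-block idempotents
computed in \cite{swx}. We know of no other proof.

The purpose of this article is to prove the whole theorem without any
of these three ingredients. The idea is to compare $\A^2$ with a single
central element, the sum $\sigma$ of the involutions of $H$. Two
internal points are interchanged by exactly two involutions of
$\PGL(2,q)$, and the product of these corresponds to the pole of the
line joining the points. It follows that $\A^2$ and $\sigma$ agree
modulo $2$ on the vectors with coordinate sum zero. In characteristic
zero every eigenvalue of $\sigma$ is either $0$ or odd, so its kernel
does not grow on reduction modulo $2$. Apart from textbook character
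theory, we quote only the elementary facts in Lemma~\ref{facts} and the
classical character values in the Appendix.

Several features of the argument come from earlier work. The use of
$FH$-modules is due to \cite{swx,mw}. The multiplicity in
Lemma~\ref{characters}(ii) and the splitting off of the all-one vector
occur in \cite[Section 5]{mw}; both are proved again here. The
simplicity of the summands is an instance of the theorem of Brauer and
Nesbitt \cite{bn} on characters of defect zero, whose short proof we
include, following \cite[\S16.4]{serre}. That sums of involutions
detect such characters is also known: Murray \cite{murray} showed that,
for any finite group in characteristic $2$, the cube of the sum of the
solutions of $g^2=1$ is the sum of the block idempotents of defect
zero. We do not use his result. The new step is the link between $\A$
and $\sigma$.

Section 2 establishes this link. Section 3 determines the kernel of
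$\sigma$ in characteristic $2$. Section 4 contains the main theorem and
the dimension formula.

\section{Geometry of Conics}

Let $\perp$ be the polarity defined by $Q$.

\begin{Lemma}\label{facts}{\rm \cite[pp.~170, 181--182]{hir}}
A point is internal if and only if $Q$ takes a non-square value on its
coordinates. There are $\frac{q(q-1)}{2}$ internal points, and $\perp$
maps them bijectively onto the passant lines. Each passant line
contains $\frac{q+1}{2}$ internal points.
\end{Lemma}

We may therefore index both the rows and the columns of $\A$ by $I$,
with $\A_{\p,\R}=1$ exactly when $\R\in\p^\perp$. Then $\A$ is
symmetric, and all its row and column sums are $\frac{q+1}{2}$.

\subsection{Points as matrices}

We use the classical identification of $\Ff_q^3$ with the space $V$ of
$2\times2$ matrices of trace zero:
\[
(a_0,a_1,a_2)\longleftrightarrow
x=\begin{pmatrix} a_1 & a_2\\ -a_0 & -a_1\end{pmatrix}.
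\]
The point spanned by $x$ is written $\langle x\rangle$. Identifying
scalars with scalar matrices, we have
\begin{equation}\label{square}
x^2=Q(x)=-\det x,\qquad xy+yx=Q(x+y)-Q(x)-Q(y).
\end{equation}
Thus $xy+yx$ is always a scalar, and
$\langle y\rangle\in\langle x\rangle^\perp$ if and only if $xy=-yx$.

The group $\PGL(2,q)$ acts on $V$ by $x\mapsto g^{-1}xg$. This action
preserves $Q$, and hence $I$ and $\perp$. The subgroup $H$ consists of
the elements represented by matrices of square determinant; written in
coordinates, its action is the one used in \cite{mw}. By the
Cayley--Hamilton theorem, an invertible matrix represents an involution
of $\PGL(2,q)$ if and only if it lies in $V$.

Fix a non-square $\xi\in\Ff_q$. Every internal point is spanned by a
matrix $x\in V$ with $x^2=\xi$, and such an $x$ has no eigenvalue in
$\Ff_q$.

\begin{Lemma}\label{stabilizer}
The group $H$ is transitive on $I$. The stabilizer $K$ of an internal
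point has order $q+1$. It has a cyclic subgroup $C$ of order
$\frac{q+1}{2}$ such that $K\setminus C$ consists of involutions.
\end{Lemma}

\Proof All $x\in V$ with $x^2=\xi$ have the irreducible characteristic
polynomial $X^2-\xi$, so they are conjugate under $\GL(2,q)$. The
matrices commuting with $x$ form the field $\Ff_q[x]\cong\Ff_{q^2}$, on
which the determinant is the norm. As the norm is surjective, a
conjugating matrix can be chosen in $\SL(2,q)$. So $H$ is transitive,
and $|K|=|H|/|I|=q+1$.

If $g\in\SL(2,q)$ fixes $\langle x\rangle$, then $g^{-1}xg=\pm x$,
because conjugation preserves $x^2$. The matrices $g$ with the plus
sign form the cyclic group of the $q+1$ elements of norm $1$ in
$\Ff_q[x]$; let $C$ be its image in $H$. With the minus sign we have
$x^{-1}gx=-g$, so $g$ has trace zero and represents an involution.
\QED

\subsection{The square of the incidence matrix}

For $\p,\R\in I$, let $\Z_{\p,\R}$ be the number of involutions of $H$
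that map $\p$ to $\R$. This defines an integer matrix $\Z$. Let $\jj$
be the all-one matrix of the same size.

\begin{Proposition}\label{key}
We have $\A^2\equiv\Z+\frac{q-1}{2}\,\jj\pmod 2$.
\end{Proposition}

\Proof The $(\p,\R)$-entry of $\A^2$ is the number of internal points
in $\p^\perp\cap\R^\perp$. For $\p=\R$ this is $1+\frac{q-1}{2}$. The
stabilizer of $\p$ has even order, so it contains an odd number of
involutions (pair each element with its inverse). Hence $\Z_{\p,\p}$
is odd, and the congruence holds on the diagonal.

Now let $\p=\langle x\rangle$ and $\R=\langle y\rangle$ be distinct,
with $x^2=y^2=\xi$. The matrices $u=x+y$ and $v=x-y$ are linearly
independent, and they satisfy
\[
xu=uy,\qquad xv=-vy,\qquad uv=-vu.
\]
By the first two equations, the column spaces of $u$ and $v$ are
invariant under $x$. Since $x$ has no eigenvalue in $\Ff_q$, both $u$
and $v$ are invertible. The same equations now show that they represent
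two involutions of $\PGL(2,q)$ mapping $\p$ to $\R$.

There are no others. Indeed, suppose that an invertible $z\in V$ maps
$\p$ to $\R$. Then $xz=\pm zy$, so $z(x\pm y)=zx+xz$ is a scalar. Hence
$u$ or $v$ is a multiple of $z^{-1}$, which is a multiple of $z$ by
(\ref{square}). Therefore $\Z_{\p,\R}$ is the number of squares among
$\det u$ and $\det v$, and
\begin{equation}\label{parityZ}
\Z_{\p,\R}\text{ is odd}\iff \det(uv)\text{ is a non-square}.
\end{equation}

On the other hand, $uv=-vu$ shows that $uv$ has trace zero and
anticommutes with $u$ and $v$, hence with $x$ and $y$. So
$\langle uv\rangle$ is the unique point of $\p^\perp\cap\R^\perp$. By
Lemma~\ref{facts} and (\ref{square}),
\begin{equation}\label{parityA}
(\A^2)_{\p,\R}\text{ is odd}\iff -\det(uv)\text{ is a non-square}.
\end{equation}
Since $-1$ is a square exactly when $\frac{q-1}{2}$ is even, the
congruence follows from (\ref{parityZ}) and (\ref{parityA}).
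\QED

\section{The Sum of the Involutions}

Define $\eps=\pm1$ by $q\equiv\eps\pmod 4$, and put
$n=\frac{q(q+\eps)}{2}$. Then $n$ is odd and $|H|=n(q-\eps)$. The
involutions of $H$ form one conjugacy class, of size $n$ (see the
Appendix), so their sum $\sigma$ is central in the group ring.

For a commutative ring $k$, let $k^I$ be the permutation module of row
vectors indexed by $I$. The matrix of $\sigma$ on $k^I$ is $\Z$. Let
$\X$ be the set of irreducible complex characters of $H$ of degree
$q-\eps$.

\subsection{Ordinary characters}

\begin{Lemma}\label{characters}
Let $\chi$ be an irreducible complex character of $H$.
\begin{itemize}
\item[(i)] In a representation affording $\chi$, the element $\sigma$
acts as $0$ if $\chi\in\X$, and as an odd integer otherwise.
\item[(ii)] If $\chi\in\X$, then $\chi$ has multiplicity one in
$\Cc^I$.
\end{itemize}
\end{Lemma}

\Proof (i) By Schur's lemma, $\sigma$ acts as the scalar
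$n\chi(t)/\chi(1)$, where $t$ is an involution. For the five rows of
Table~\ref{table}, in order, this scalar is
\[
n,\qquad \eps\,\frac{q+\eps}{2},\qquad \pm q,\qquad \pm q,\qquad 0.
\]
The first four are odd, and the last row is $\X$.

(ii) By Lemma~\ref{stabilizer} and Frobenius reciprocity, the
multiplicity is the average of $\chi$ over $K$. As $\chi$ vanishes on
involutions, this equals $\frac{1}{q+1}\sum_{c\in C}\chi(c)$. We use
the values (\ref{torus}) from the Appendix. If $\eps=-1$, the sum is
$\chi(1)=q+1$. If $\eps=1$, it is
\[
(q-1)-\sum_{c\ne1}\bigl(\lambda(c)+\lambda(c)^{-1}\bigr)=(q-1)+2=q+1,
\]
because $\lambda$ is a non-trivial linear character of $C$.
\QED

\subsection{Reduction modulo 2}

Choose a number field over which all irreducible complex
representations of $H$ can be written. Let $S$ be the localization of
its ring of integers at a prime ideal containing $2$. Then $S$ is a
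principal ideal domain that contains the character values of $H$, and
odd integers are units of $S$. Its residue field is finite of
characteristic $2$, so we can fix a ring homomorphism $S\to F$. For
$\chi\in\X$ we have $\chi(1)/|H|=1/n$, so the central idempotent
\[
e_\chi=\frac1n\sum_{h\in H}\chi(h^{-1})\,h
\]
lies in $SH$. It therefore acts on $F^I$, and we put
$M_\chi=F^Ie_\chi$.

\begin{Proposition}\label{kernel}
The kernel of $\sigma$ on $F^I$ is $\bigoplus_{\chi\in\X}M_\chi$. The
$M_\chi$ are pairwise non-isomorphic simple $FH$-modules of dimension
$q-\eps$.
\end{Proposition}

\Proof The idempotents $e_\chi$ are orthogonal, so
\[
S^I=L_0\oplus\bigoplus_{\chi\in\X}L_\chi,\quad\text{where}\quad
L_\chi=S^Ie_\chi,\quad L_0=S^I\Bigl(1-\sum_{\chi\in\X}e_\chi\Bigr).
\]
The summands are free over $S$. By Lemma~\ref{characters}(ii), $L_\chi$
affords $\chi$ and so has rank $q-\eps$. No member of $\X$ occurs in
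the character of $L_0$. By Lemma~\ref{characters}(i), $\sigma$ is zero
on each $L_\chi$, while its determinant on $L_0$ is an odd integer.
After tensoring with $F$, it is zero on each
$M_\chi=L_\chi\otimes_SF$ and invertible on the complement
$L_0\otimes_SF$. This gives the kernel and the dimensions.

Let $\rho$ be the matrix representation of $H$ on an $S$-basis of
$L_\chi$. By Schur's orthogonality relations \cite[\S2.2]{serre}, the
element
\[
\frac1n\sum_{h\in H}\rho(h^{-1})_{ji}\,h\in SH
\]
acts on $L_\chi$ as the matrix with $1$ in position $(i,j)$ and $0$
elsewhere. Hence every $F$-linear map of $M_\chi$ to itself is induced
by an element of $FH$, and $M_\chi$ is simple. Finally, $e_\chi$ acts
as the identity on $M_\chi$ and as zero on $M_\psi$ for $\psi\ne\chi$,
so these modules are not isomorphic.
\QED

\section{Statement and Proof of the Main Theorem}

Define $\phi:F^I\to F^I$ by $\phi(\f)=\f\A$. Since $H$ preserves
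$\perp$, this is a homomorphism of $FH$-modules. Let
$\hat{\jj}\in F^I$ be the all-one vector, which spans a trivial
submodule.

\begin{Theorem}[Madison and Wu]\label{main}
The $FH$-module $\Ker(\phi)$ has the following structure.
\begin{itemize}
\item[(i)] For $q\equiv1\pmod4$, it is a direct sum of $\frac{q-1}{4}$
pairwise non-isomorphic simple modules of dimension $q-1$.
\item[(ii)] For $q\equiv3\pmod4$, it is the direct sum of
$\langle\hat{\jj}\rangle$ and $\frac{q-3}{4}$ pairwise non-isomorphic
simple modules of dimension $q+1$.
\end{itemize}
\end{Theorem}

\Proof Let $s(\f)$ be the sum of the coordinates of $\f\in F^I$, let
$W$ be the hyperplane $s(\f)=0$, and let
$N=\bigoplus_{\chi\in\X}M_\chi$ be the kernel of $\sigma$ on $F^I$. As
$s(\f\sigma)=n\,s(\f)=s(\f)$, we have $N\subseteq W$. For $\f\in W$ we
have $\f\jj=0$, so Proposition~\ref{key} gives
\[
\phi^2(\f)=\f\sigma\qquad(\f\in W).
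\]
Thus $\Ker(\phi)\cap W\subseteq N$, and $\phi^2$ vanishes on $N$.

The map $\phi$ commutes with $e_\chi$, so it maps $M_\chi$ into itself.
Its square is zero there, so its kernel on $M_\chi$ is a non-zero
submodule. Since $M_\chi$ is simple, $\phi$ vanishes on $M_\chi$.
Therefore
\[
\Ker(\phi)\cap W=N.
\]

If $q\equiv1\pmod4$, the row sums of $\A$ are odd, so
$s(\phi(\f))=s(\f)$. Hence $\Ker(\phi)\subseteq W$, and
$\Ker(\phi)=N$.

If $q\equiv3\pmod4$, the column sums of $\A$ are even and $|I|$ is odd.
Hence $\hat{\jj}$ lies in $\Ker(\phi)$ but not in the hyperplane $W$,
and $\Ker(\phi)=\langle\hat{\jj}\rangle\oplus N$.

By Table~\ref{table}, $|\X|$ is $\frac{q-1}{4}$ in the first case and
$\frac{q-3}{4}$ in the second. Proposition~\ref{kernel} completes the
proof.
\QED

\begin{Corollary}
Conjecture~\ref{conj} holds for every odd prime power $q$.
\end{Corollary}

\Proof The matrix $\A$ is symmetric and has the same rank over $\Ff_2$
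as over $F$, so $\dim_{\Ff_2}(\mathcal{L})=\dim_F\Ker(\phi)$. By
Theorem~\ref{main}, this is $\frac{q-1}{4}(q-1)$ or
$1+\frac{q-3}{4}(q+1)$. Each of these equals $\frac{(q-1)^2}{4}$.
\QED

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We state the part of the character table of $H=\PSL(2,q)$ that was used
above. The table is due to Jordan \cite{jordan} and Schur \cite{schur};
a textbook account is \cite[\S38]{dornhoff}. With $\eps$ as in
Section~3, the involutions form a single class of size
$\frac{q(q+\eps)}{2}$. Table~\ref{table} lists all the irreducible
characters and their values at an involution.

\begin{table}[htp]
\caption{Irreducible characters of $H$ at an involution $t$}
\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Degree $\chi(1)$ & Number of characters & $\chi(t)$\\
\hline
$1$ & $1$ & $1$\\
$q$ & $1$ & $\eps$\\
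$(q+\eps)/2$ & $2$ & $\pm1$\\
$q+\eps$ & $(q-4-\eps)/4$ & $\pm2$\\
$q-\eps$ & $(q-2+\eps)/4$ & $0$\\
\hline
\end{tabular}
\end{table}

Let $C$ be the image in $H$ of the norm-one group of a field of
$2\times2$ matrices of order $q^2$, as in Lemma~\ref{stabilizer}. If
$\chi$ is irreducible of degree $q-\eps$ and $1\ne c\in C$, then
\begin{equation}\label{torus}
\chi(c)=
\begin{cases}
-\lambda(c)-\lambda(c)^{-1}, & \text{if } \eps=1,\\
0, & \text{if } \eps=-1,
\end{cases}
\end{equation}
where $\lambda$ is a non-trivial linear character of $C$ depending only
on $\chi$.

\end{document}
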